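\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\XX}{{\boldsymbol{X}}}
\newcommand{\sym}{\mathrm{sym}}
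\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\ap}{\mathsf{ap}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title[Lagrangian flows via the heat kernel]{A heat kernel proof of the regularity estimates for Lagrangian flows on noncollapsed $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e, Deng and Semola proved that, on a noncollapsed $\RCD(K,N)$ space, almost every trajectory of a Sobolev vector field stays in the regular set, and that the approximate slopes of the flow obey exponential bounds at all times. We give a short proof of their theorem. Both conclusions follow from one inequality, which bounds the variation of the heat kernel between two trajectories uniformly in the scale. The argument needs no Green functions, no blow-ups and no second order differentiation along geodesics.
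\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the main theorem of Bru\`e, Deng and Semola \cite[Theorem 1.6]{BDS} on flows of Sobolev vector fields under lower Ricci curvature bounds. It makes two assertions about almost every trajectory, both valid at \emph{every} time:
\begin{itemize}
\item the trajectory lies in the regular set;
\item the infinitesimal distortion of distances is at most the exponential of a time integral along the trajectory.
\end{itemize}
In \cite{BDS} they are proved by different methods. We will obtain them as the on-diagonal and the off-diagonal case of a single estimate for the heat kernel.

Throughout, $K\in\setR$, $N\ge1$ is an integer, and $(X,\dist,\meas)$ is a noncollapsed $\RCD(K,N)$ space, that is, $\meas=\haus^N$. By \cite{DPG}, the density
\[
\theta(x):=\lim_{r\downarrow0}\frac{\meas(B_r(x))}{\omega_Nr^N}
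\]
exists and lies in $(0,1]$ at every point, and $\theta=1$ almost everywhere. The points where $\theta=1$ are called \emph{regular}.

\subsection*{Sobolev vector fields and their flows}
We use the calculus of \cite{Gigli18} and the same definitions as \cite{BDS}. The class $\Test(X)$ consists of the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$.

\begin{definition}
A vector field $b\in L^2(TX)$ with $\dive b\in L^2$ belongs to $H^{1,2}_{C,s}(TX)$ if there is a tensor $\nabla_\sym b\in L^2(T^{\otimes2}X)$ such that, for all $\chi,U,V\in\Test(X)$,
\begin{multline}\label{eq:sym}
2\int\chi\,\nabla_\sym b(\nabla U,\nabla V)\di\meas\\
=\int\big\{-(b\cdot\nabla V)\dive(\chi\nabla U)-(b\cdot\nabla U)\dive(\chi\nabla V)+\dive(\chi b)\,\nabla U\cdot\nabla V\big\}\di\meas\,.
\end{multline}
\end{definition}

\begin{definition}[Regular Lagrangian flow]\label{def:RLF}
Let $b\in L^1([0,T];L^2(TX))$ and $s\in[0,T)$. A Borel map $[s,T]\times X\ni(t,x)\mapsto\XX_{s,t}(x)\in X$ is a regular Lagrangian flow of $b$ starting at time $s$ if:
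\begin{itemize}
\item[(1)] each curve $t\mapsto\XX_{s,t}(x)$ is continuous and starts at $x$;
\item[(2)] $(\XX_{s,t})_*\meas\le L\meas$ for some $L$ independent of $t$;
\item[(3)] for every Lipschitz $f$ and a.e.\ $x$, the function $t\mapsto f(\XX_{s,t}(x))$ is absolutely continuous, with derivative $(b_t\cdot\nabla f)(\XX_{s,t}(x))$.
\end{itemize}
\end{definition}

Suppose that $b\in L^1([0,T];H^{1,2}_{C,s}(TX))$ and that $\abs b$ and $\dive b$ are bounded. Ambrosio and Trevisan \cite{AT} proved that the flow then exists, is unique up to a negligible set of initial points, and satisfies
\begin{equation}\label{eq:compr}
(\XX_{s,t})_*\meas\le e^{D(t-s)}\meas\,,\qquad D:=\norm{\dive b}_{L^\infty}\,.
\end{equation}
If $b$ is independent of time, then $\XX_t:=\XX_{0,t}$ is defined for all $t\ge0$, and uniqueness gives $\XX_{t+r}=\XX_t\circ\XX_r$ a.e.

\subsection*{Regularity of Lagrangian flows}
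In $\setR^n$, Crippa and De Lellis \cite{CDL} obtained quantitative Lipschitz bounds for Sobolev flows outside sets of small measure, by integrating a maximal function of $\nabla b$ along trajectories. Bru\`e and Semola \cite{BS1,BS2} carried this over to $\RCD(K,N)$ spaces, measuring the separation of two trajectories with the Green function. Converting their bounds back to the distance costs a multiplicative constant, which does not tend to $1$ for short times. The theorem of \cite{BDS} removes this loss at the infinitesimal level, as is required for the construction of parallel transport in \cite{CGP}. It is phrased in terms of the following quantities.

\begin{definition}[Approximate slopes]\label{def:slopes}
Let $F:X\to X$ be Borel. Assume that $F$ is Lipschitz on a measurable set $E$ which contains $x$ and has density $1$ at $x$. The lower and upper approximate slopes of $F$ at $x$ are
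\[
\ap_-\abs{DF}(x):=\liminf_{E\ni y\to x}\frac{\dist(F(x),F(y))}{\dist(x,y)}\,,\qquad
\ap_+\abs{DF}(x):=\limsup_{E\ni y\to x}\frac{\dist(F(x),F(y))}{\dist(x,y)}\,.
\]
They do not depend on $E$, because $\meas$ is locally doubling.
\end{definition}

\begin{theorem}[Bru\`e--Deng--Semola]\label{th:main}
Let $(X,\dist,\haus^N)$ be an $\RCD(K,N)$ space, $o\in X$ and $T,R>0$. Let $b\in L^1([0,T];H^{1,2}_{C,s}(TX))$ be supported in $B_R(o)$, with $\abs b,\dive b\in L^\infty$, and let $\XX_{s,t}$ be its unique regular Lagrangian flow. There is a Borel function $g\ge0$ on $[0,T]\times X$ with
\begin{equation}\label{eq:gbound}
\int_0^T\norm{g_r}_{L^2}\di r\le C\big\{\norm{\nabla_\sym b}_{L^1(L^2)}+T\norm{\dive b}_{L^\infty}\big\}
\end{equation}
and with the following property. For every $s\in[0,T)$, for a.e.\ $x\in B_R(o)$ and for all $t\in[s,T]$, the point $\XX_{s,t}(x)$ is regular, the approximate slopes of $\XX_{s,t}$ at $x$ are defined, and
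\begin{equation}\label{eq:main}
e^{-2\int_s^tg_r(\XX_{s,r}(x))\di r}\le\ap_-\abs{D\XX_{s,t}}(x)\le\ap_+\abs{D\XX_{s,t}}(x)\le e^{2\int_s^tg_r(\XX_{s,r}(x))\di r}\,.
\end{equation}

If $b$ is independent of time, there is a function $h\ge0$ with
\begin{equation}\label{eq:hbound}
\norm h_{L^2}\le Ce^{T\norm{\dive b}_{L^\infty}}\big\{\norm{\nabla_\sym b}_{L^2}+\norm{\dive b}_{L^\infty}\big\}
\end{equation}
such that, for a.e.\ $x\in B_R(o)$ and all $t\in[0,T]$,
\begin{equation}\label{eq:auto}
e^{-th(x)}\le\ap_-\abs{D\XX_t}(x)\le\ap_+\abs{D\XX_t}(x)\le e^{th(x)}\,.
\end{equation}
The constant $C$ depends only on $K$, $N$, $R$ and $\haus^N(B_R(o))$.
\end{theorem}

\begin{remark}
In \cite{BDS} the field is assumed to be square integrable in time, which we do not need. The time integrability of $\nabla_\sym b$ in \eqref{eq:gbound} is the one specified in \cite[Proposition 3.1]{BDS}. The dependence of the constant in \eqref{eq:hbound} on $T\norm{\dive b}_{L^\infty}$ is not displayed in \cite[Theorem 1.6]{BDS}, but it is present in the proof, see \cite[Lemma 5.2]{BDS}. Remark \ref{rm:example} shows that the bound is false without such a dependence. We do not discuss the second result of that paper, \cite[Theorem 1.7]{BDS}.
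\end{remark}

The only earlier proof of Theorem \ref{th:main} that we know is the original one. It starts from the Green function estimate of \cite{BS2}, applied on $X\times\setR^3$. It then finds the asymptotics of the Green function at its pole, using convergence to tangent cones and the Green function of a cone. This gives \eqref{eq:main} up to a power of $\theta(\XX_{s,t}(x))/\theta(x)$. The longest step shows that this ratio is $1$. It follows small balls along the flow in the manner of \cite{CN,KW}, by means of the segment inequality and of the second order differentiation formula of \cite{GT}, as localized in \cite{Deng}.

We work instead with the normalized heat kernel $k_\tau:=(4\pi\tau)^{N/2}p_\tau$ and prove that, in integrated form,
\begin{equation}\label{eq:idea}
\abs{\frac{\di}{\di t}k_\tau(x_t,y_t)}\le g_t(x_t)+g_t(y_t)
\end{equation}
along pairs of trajectories, with $g$ independent of the scale $\tau$. Unlike the Green function, $k_\tau$ is finite on the diagonal, where it tends to $1/\theta$ as $\tau\downarrow0$. So the case $x=y$ of \eqref{eq:idea} says that the density is continuous along trajectories, and this replaces the longest step above. For $x\ne y$ we choose $\tau$ comparable to the squared distance between the two trajectories and obtain \eqref{eq:main}. Since $\tau$ is at our disposal, the right hand side of \eqref{eq:idea} need not decay away from the diagonal, and this is why its proof is short.

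Several ideas are borrowed. Following a kernel of the Laplacian along two trajectories is the idea of \cite{BS1,BS2}. The interpolation that proves \eqref{eq:idea} is the one in the commutator estimate of \cite[Lemma 5.8]{AT}; it was recently used in \cite{BCDJ} to propagate logarithmic Sobolev regularity in $\setR^n$. From \cite{BDS} we keep the reduction of regularity of trajectories to continuity of the density, and the choice of $h$. Besides the facts recalled so far and standard calculus, we rely on volume and Laplacian comparison, on the Gaussian bounds, and on two classical maximal inequalities for semigroups.

\subsection*{Plan of the paper}
Section \ref{sec:kernel} describes $k_\tau$ for small $\tau$. Section \ref{sec:flow} contains the precise form of \eqref{eq:idea} and derives from it the Lusin--Lipschitz property of the flow. The on-diagonal case is used in Section \ref{sec:regular} and the off-diagonal case in Section \ref{sec:proof}, where the proof of Theorem \ref{th:main} is completed.

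\section{Short time behaviour of the heat kernel}\label{sec:kernel}

Let $B$ be the closed ball of radius $R$ about $o$, which is compact, and let $\tau_0:=4R^2$. From now on $C$ denotes positive constants depending only on $K$, $N$, $R$ and $\meas(B_R(o))$. We recall three standard facts.

First, the Bishop--Gromov inequality and the bound $\theta\le1$ give, for $x\in B$,
\begin{equation}\label{eq:volume}
\meas(B_r(x))\le Cr^Ne^{Cr}\quad\text{for all }r>0\,,\qquad\meas(B_r(x))\ge C^{-1}r^N\quad\text{for }0<r\le2R\,.
\end{equation}

Second, for $z\in X$ the function $\varrho:=\dist(z,\cdot)$ satisfies $\abs{\nabla\varrho}=1$ a.e., and the Laplacian comparison theorem \cite[Corollary 5.15]{Gigli15} gives $\Delta(\varrho^2/2)\le N+C\varrho$. This means that
\begin{equation}\label{eq:laplace}
-\int\varrho\,\nabla\varrho\cdot\nabla\varphi\di\meas\le\int(N+C\varrho)\varphi\di\meas
\end{equation}
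for all Lipschitz $\varphi\ge0$ with compact support. (If $N=1$, use a dimension bound $N'>1$ and let $N'\downarrow1$.)

Third, the heat semigroup $P_\tau$ maps $L^2\cap L^\infty$ into $\Test(X)$. It has a symmetric kernel $p_\tau(x,y)$, continuous in $(\tau,x,y)$, with $\int p_\tau(x,\cdot)\di\meas=1$. We use the Gaussian bounds of \cite[Theorem 1.2, Corollary 1.2]{JLZ} for $p_\tau$ and its gradient, and the one for $\Delta p_\tau=\partial_\tau p_\tau$, which is derived from \cite[Theorem 4]{Davies} in the proof of that corollary. Set
\[
k_\tau(x,y):=(4\pi\tau)^{N/2}p_\tau(x,y)\,.
\]
In view of \eqref{eq:volume}, these bounds state that, for $x\in B$ and $0<\tau\le\tau_0$,
\begin{gather}
C_0^{-1}e^{-\dist(x,\cdot)^2/3\tau}\le k_\tau(x,\cdot)\le C_0e^{-\dist(x,\cdot)^2/5\tau}\quad\text{on }X\,,\label{eq:gauss}\\
\sqrt\tau\abs{\nabla k_\tau(x,\cdot)}+\tau\abs{\Delta k_\tau(x,\cdot)}\le C_0e^{-\dist(x,\cdot)^2/5\tau}\quad\text{a.e.\ on }X\,,\label{eq:grad}
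\end{gather}
where $C_0$ has the same dependence as $C$.

\begin{proposition}\label{prop:asymp}
For every $z\in B$,
\[
\lim_{\tau\downarrow0}\,\sup_{y\in B}\abs{k_\tau(z,y)-\frac1{\theta(z)}e^{-\dist(z,y)^2/4\tau}}=0\,.
\]
\end{proposition}

Asymptotics of this kind are well known and are usually proved by blow-up, see \cite{Ding,AHT}; a large time analogue is \cite[Theorem 1.3]{JLZ}. We argue directly, with the comparison method of Cheeger and Yau \cite{CY}.

\begin{proof}
Let $\varrho:=\dist(z,\cdot)$ and $q_t:=(4\pi t)^{-N/2}e^{-\varrho^2/4t}$. By Cavalieri's formula, \eqref{eq:volume} and dominated convergence,
\begin{equation}\label{eq:mass}
\int q_t\di\meas=\int_0^\infty\frac{\meas(B_{r\sqrt t}(z))}{(4\pi t)^{N/2}}\,\frac r2\,e^{-r^2/4}\di r\longrightarrow\theta(z)\qquad\text{as }t\downarrow0\,.
\end{equation}
Since $\varrho q_t\le C\sqrt t\,q_{2t}$, the same formula gives $\int\varrho q_t\di\meas\le C\sqrt t$ for $t\le\tau_0$. In particular $q_t\meas\to\theta(z)\delta_z$ narrowly.

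Let $w:X\to[0,1]$ be Lipschitz. The Gaussian decay of $q_t$ and \eqref{eq:volume} allow us to take $\varphi=q_tw$ in \eqref{eq:laplace}. Using $\nabla q_t=-\frac{\varrho}{2t}q_t\nabla\varrho$ and $\partial_tq_t=\big(\frac{\varrho^2}{4t^2}-\frac N{2t}\big)q_t$, we find
\[
\int(w\,\partial_tq_t+\nabla q_t\cdot\nabla w)\di\meas
=-\frac1{2t}\int\big(\varrho\,\nabla\varrho\cdot\nabla(q_tw)+Nq_tw\big)\di\meas
\le\frac Ct\int\varrho q_t\di\meas\le\frac C{\sqrt t}\,.
\]
Choose $w=P_{\tau-t}f$, where $0<t<\tau\le\tau_0$ and $f:X\to[0,1]$ is Lipschitz with compact support. The left hand side is then $\frac{\di}{\di t}\int q_tP_{\tau-t}f\di\meas$. Integration over $(0,\tau)$ yields
\[
\int fq_\tau\di\meas-\theta(z)P_\tau f(z)\le C\sqrt\tau\,.
\]
As $f$ is arbitrary, the function $\psi_\tau:=q_\tau-\theta(z)p_\tau(z,\cdot)$ satisfies $\int\psi_\tau^+\di\meas\le C\sqrt\tau$. Also $\int\psi_\tau\di\meas\to0$ by \eqref{eq:mass}. Hence $\norm{\psi_\tau}_{L^1}\to0$.

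Finally, $(4\pi\tau)^{N/2}\psi_\tau=e^{-\varrho^2/4\tau}-\theta(z)k_\tau(z,\cdot)$ is $C\tau^{-1/2}$-Lipschitz, by \eqref{eq:grad}. Averaging it over $B_{\eps\sqrt\tau}(y)$, with $y\in B$ and $\eps\in(0,1)$, and using \eqref{eq:volume}, we get
\[
\big|e^{-\varrho(y)^2/4\tau}-\theta(z)k_\tau(z,y)\big|\le C\eps+C\eps^{-N}\norm{\psi_\tau}_{L^1}\,.
\]
Let $\tau\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

\section{Regularity for Lagrangian flows via the heat kernel}\label{sec:flow}

Let $b$ be as in Theorem \ref{th:main}, recall that $D=\norm{\dive b}_{L^\infty}$, and fix a Borel representative of
\[
G_t:=\mathbf 1_B\Big(\sup_{\sigma>0}P_\sigma\abs{\nabla_\sym b_t}+D\Big)\,.
\]
Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{Stein} states that $\norm{\sup_{\sigma>0}P_\sigma\abs f}_{L^2}\le C\norm f_{L^2}$. Therefore
\begin{equation}\label{eq:G}
\norm{G_t}_{L^2}\le C\big\{\norm{\nabla_\sym b_t}_{L^2}+D\big\}\qquad\text{for a.e.\ }t\,.
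\end{equation}
We fix the initial time $s\in[0,T)$ and write
\[
x_t:=\XX_{s,t}(x)\,,\qquad A_t(x):=C_1\int_s^tG_r(x_r)\di r\,,
\]
where $C_1$ is the constant of Lemma \ref{lem:comm} below. By \eqref{eq:compr} and \eqref{eq:G}, $A_T$ is finite a.e.

\begin{proposition}[The heat kernel along trajectories]\label{prop:key}
For every $\eps>0$ there is a compact set $E\subset B$ with $\meas(B\setminus E)<\eps$ such that the maps $(t,x)\mapsto x_t\in B$ and $(t,x)\mapsto A_t(x)\in\setR$ are continuous on $[s,T]\times E$, and
\begin{equation}\label{eq:key}
\abs{k_\tau(x_t,y_t)-k_\tau(x_{t'},y_{t'})}\le\abs{A_t(x)-A_{t'}(x)}+\abs{A_t(y)-A_{t'}(y)}
\end{equation}
for all $x,y\in E$, possibly equal, all $t,t'\in[s,T]$ and all $\tau\in(0,\tau_0]$.
\end{proposition}

We will obtain it by integrating in time the next estimate.

\begin{lemma}[Commutator estimate]\label{lem:comm}
There is $C_1>0$, with the same dependence as $C$, such that the following holds for a.e.\ $t$. If $u,v$ are bounded probability densities vanishing outside $B$ and $0<\tau\le\tau_0$, then
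\begin{equation}\label{eq:comm}
(4\pi\tau)^{N/2}\abs{\int\big(u\,b_t\cdot\nabla P_\tau v+v\,b_t\cdot\nabla P_\tau u\big)\di\meas}\le C_1\int G_t\,(u+v)\di\meas\,.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $t$. For $0<\sigma\le\tau/2$ consider the test functions $U:=P_\sigma u$ and $V:=P_{\tau-\sigma}v$. Integrating \eqref{eq:gauss} and \eqref{eq:grad} against $u$ and $v$ gives
\begin{equation}\label{eq:UV}
\abs{\nabla U}\le C\sigma^{-1/2}P_{2\sigma}u\,,\qquad V+\sqrt\tau\abs{\nabla V}+\tau\abs{\Delta V}\le C\tau^{-N/2}\,.
\end{equation}
For the first bound we used that $e^{-\dist^2/5\sigma}\le e^{-\dist^2/6\sigma}\le C_0k_{2\sigma}$.

Set $\Phi(\sigma):=\int U\,b\cdot\nabla V\di\meas$. Take $\chi\in\Test(X)$ with $0\le\chi\le1$ and $\chi=1$ near $B$, see \cite[Lemma 6.7]{AMS}. We differentiate, integrate by parts and apply \eqref{eq:sym}:
\begin{align*}
\Phi'(\sigma)&=\int\big(\Delta U\,b\cdot\nabla V-U\,b\cdot\nabla\Delta V\big)\di\meas\\
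&=\int\big(\Delta U\,b\cdot\nabla V+\Delta V\,b\cdot\nabla U+U\Delta V\dive b\big)\di\meas\\
&=\int\big(-2\chi\,\nabla_\sym b(\nabla U,\nabla V)+(\nabla U\cdot\nabla V+U\Delta V)\dive b\big)\di\meas\,.
\end{align*}
By \eqref{eq:UV}, the symmetry of $P_{2\sigma}$ and the inequality $D\le\int Gu\di\meas$,
\[
\tau^{N/2}\abs{\Phi'(\sigma)}\le\frac C{\sqrt{\sigma\tau}}\int\big(\abs{\nabla_\sym b}+D\big)P_{2\sigma}u\di\meas+\frac{CD}\tau\le\frac C{\sqrt{\sigma\tau}}\int Gu\di\meas\,.
\]
Since $\int_0^{\tau/2}(\sigma\tau)^{-1/2}\di\sigma=\sqrt2$, it follows that
\[
\tau^{N/2}\abs{\int u\,b\cdot\nabla P_\tau v\di\meas-\int P_{\tau/2}u\;b\cdot\nabla P_{\tau/2}v\di\meas}\le C\int Gu\di\meas\,.
\]
Add to this the same inequality with $u$ and $v$ exchanged. The two integrals involving $P_{\tau/2}$ add up to $-\int P_{\tau/2}u\,P_{\tau/2}v\,\dive b\di\meas$, whose modulus is at most $CD\tau^{-N/2}$ by \eqref{eq:UV}. This proves \eqref{eq:comm}.
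\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $b_t\cdot\nabla\dist(\cdot,B)=0$ a.e., the distance from $B$ is constant along almost every trajectory. Thus $x\mapsto(x_t,A_t(x))_{t\in[s,T]}$ is a measurable map, defined a.e.\ on $B$, into the separable space $C([s,T];B\times\setR)$. By Lusin's theorem it is continuous on a compact set $E\subset B$ with $\meas(B\setminus E)<\eps$. Replacing $E$ with the support of $\meas|_E$, we may assume that $\meas(E\cap B_\delta(x))>0$ for all $x\in E$ and $\delta>0$.

Fix $x,y\in E$, $t'<t$ and $\tau$. Let $\mu$ and $\nu$ be the normalized restrictions of $\meas$ to $E\cap B_\delta(x)$ and $E\cap B_\delta(y)$. Write $(\XX_{s,r})_*\mu=u_r\meas$ and $(\XX_{s,r})_*\nu=v_r\meas$. These densities vanish outside $B$ and, by \eqref{eq:compr}, are bounded uniformly in $r$. Condition (3) of Definition \ref{def:RLF} gives
\[
\int f\,(u_{r_2}-u_{r_1})\di\meas=\int_{r_1}^{r_2}\!\!\int u_r\,b_r\cdot\nabla f\di\meas\di r
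\]
for Lipschitz $f$, and hence, by density, for all $f\in W^{1,2}$. Take $f=P_{\tau/2}w$ with $w\in L^2$, and recall that $\norm{\nabla P_{\tau/2}w}_{L^2}\le\tau^{-1/2}\norm w_{L^2}$. We see that $r\mapsto P_{\tau/2}u_r$ is a Lipschitz curve in the separable Hilbert space $L^2$, whose derivative at a.e.\ $r$ represents the functional $w\mapsto\int u_r\,b_r\cdot\nabla P_{\tau/2}w\di\meas$. The same holds for $v_r$. Therefore
\[
I(r):=\iint k_\tau(\XX_{s,r}(\xi),\XX_{s,r}(\zeta))\di\mu(\xi)\di\nu(\zeta)=(4\pi\tau)^{N/2}\langle P_{\tau/2}u_r,P_{\tau/2}v_r\rangle_{L^2}
\]
is Lipschitz and, by the Leibniz rule,
\[
I'(r)=(4\pi\tau)^{N/2}\int\big(u_r\,b_r\cdot\nabla P_\tau v_r+v_r\,b_r\cdot\nabla P_\tau u_r\big)\di\meas\qquad\text{for a.e.\ }r\,.
\]
Lemma \ref{lem:comm} now yields $\abs{I(t)-I(t')}\le\int(A_t-A_{t'})\di(\mu+\nu)$. The integrands on the two sides are continuous on $E\times E$ and on $E$, respectively, so \eqref{eq:key} follows as $\delta\downarrow0$.
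\end{proof}

\subsection{The Lusin--Lipschitz property}

\begin{corollary}\label{cor:lip}
If $E$ is as in Proposition \ref{prop:key}, there is $L\ge1$ such that
\[
L^{-1}\dist(x,y)\le\dist(x_t,y_t)\le L\,\dist(x,y)\qquad\text{for all }x,y\in E\text{ and }t\in[s,T]\,.
\]
\end{corollary}

\begin{proof}
Let $c:=C_0^{-1}e^{-1/3}$. By uniform continuity of $A$ on $[s,T]\times E$, there is $\delta>0$ such that the right hand side of \eqref{eq:key} is at most $c/2$ whenever $\abs{t-t'}\le\delta$. For such $t,t'$, and for any $\tau\in(0,\tau_0]$ with $\tau\ge\dist(x_{t'},y_{t'})^2$, the bounds \eqref{eq:gauss} give
\[
C_0e^{-\dist(x_t,y_t)^2/5\tau}\ge k_\tau(x_t,y_t)\ge k_\tau(x_{t'},y_{t'})-\frac c2\ge\frac c2\,.
\]
Thus $\dist(x_t,y_t)^2\le C\tau$. Such values of $\tau$ exist because $B$ has diameter at most $2R$. Taking their infimum, we get $\dist(x_t,y_t)\le C\dist(x_{t'},y_{t'})$. No order between $t$ and $t'$ was assumed, so both inequalities follow by iterating at most $\lceil T/\delta\rceil$ times.
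\end{proof}

\section{Almost every trajectory stays in the regular set}\label{sec:regular}

\begin{proposition}\label{prop:regular}
For a.e.\ $x\in B$ we have $\theta(x_t)=1$ for all $t\in[s,T]$.
\end{proposition}

\begin{proof}
Let $E$ be as in Proposition \ref{prop:key} and let $x\in E$. Take $y=x$ in \eqref{eq:key} and let $\tau\downarrow0$. By Proposition \ref{prop:asymp},
\[
\abs{\frac1{\theta(x_t)}-\frac1{\theta(x_{t'})}}\le2\abs{A_t(x)-A_{t'}(x)}\,,
\]
so $t\mapsto\theta(x_t)$ is continuous. Since $\theta=1$ a.e., \eqref{eq:compr} shows that for a.e.\ $x\in E$ this function equals $1$ at all rational times, hence at all times. Finally, $\meas(B\setminus E)$ is arbitrarily small.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $g:=2C_1G$. This function does not depend on $s$, and \eqref{eq:gbound} follows from \eqref{eq:G}. Regularity of the points $\XX_{s,t}(x)$ is Proposition \ref{prop:regular}.

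Let $E$ be as in Proposition \ref{prop:key}. By the Lebesgue density theorem and Proposition \ref{prop:regular}, almost every $x\in E$ is a density point of $E$ whose whole trajectory is regular. As $\meas(B\setminus E)$ is arbitrarily small, it suffices to prove \eqref{eq:main} at such a point $x$, for all $t$. By Corollary \ref{cor:lip}, the set $E$ is admissible in Definition \ref{def:slopes} for every map $\XX_{s,t}$, and
\[
\ell_t(y):=\log\dist(x_t,y_t)
\]
is finite for $y\in E\setminus\{x\}$.

The function $F(\lambda):=\exp(-e^{2\lambda})$ is strictly decreasing on $\setR$, and $\abs{F'(0)}=2/e>1/2$. Hence there is $\delta_0>0$ such that
\begin{equation}\label{eq:F}
\abs{F(\lambda)-F(0)}<\delta_0\quad\Longrightarrow\quad\abs\lambda\le2\abs{F(\lambda)-F(0)}\,.
\end{equation}
Fix $t'<t$ in $[s,T]$ and choose $\tau:=\dist(x_{t'},y_{t'})^2/4$, which tends to $0$ as $E\ni y\to x$. Proposition \ref{prop:asymp}, applied at the two regular points $x_t$ and $x_{t'}$, gives
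\[
k_\tau(x_t,y_t)=F\big(\ell_t(y)-\ell_{t'}(y)\big)+o(1)\,,\qquad k_\tau(x_{t'},y_{t'})=F(0)+o(1)\,.
\]
Inserting this in \eqref{eq:key} and using the continuity of $A$, we obtain
\[
\limsup_{E\ni y\to x}\abs{F\big(\ell_t(y)-\ell_{t'}(y)\big)-F(0)}\le2\big(A_t(x)-A_{t'}(x)\big)\,.
\]
If the right hand side is less than $\delta_0$, then \eqref{eq:F} implies
\begin{equation}\label{eq:step}
\limsup_{E\ni y\to x}\abs{\ell_t(y)-\ell_{t'}(y)}\le4\big(A_t(x)-A_{t'}(x)\big)\,.
\end{equation}
Since $r\mapsto A_r(x)$ is continuous, any interval $[s,t]$ splits into finitely many intervals to which \eqref{eq:step} applies. Summing over them gives
\[
\limsup_{E\ni y\to x}\abs{\log\frac{\dist(x_t,y_t)}{\dist(x,y)}}\le4A_t(x)=2\int_s^tg_r(x_r)\di r\,,
\]
which is \eqref{eq:main}.

\medskip

Suppose now that $b$ is independent of time. Then so is $g$, and \eqref{eq:auto} follows from \eqref{eq:main} with
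\[
h(x):=\sup_{0<t\le T}\frac2t\int_0^tg(\XX_r(x))\di r\,.
\]
By \eqref{eq:compr}, the operators $Q_rf:=e^{-Dr}f\circ\XX_r$ form a semigroup of contractions of both $L^1$ and $L^\infty$. It is strongly continuous in $L^1$, because trajectories are continuous and $C_c(X)$ is dense. For any such semigroup, the maximal ergodic theorem \cite[Theorem VIII.7.7]{DS} states that $f\mapsto\sup_{t>0}\frac1t\big|\int_0^tQ_rf\di r\big|$ is bounded on $L^2$, with a universal constant. Since $h\le2e^{DT}\sup_{t>0}\frac1t\int_0^tQ_rg\di r$, the bound \eqref{eq:hbound} follows from \eqref{eq:G}.
\end{proof}

\begin{remark}\label{rm:example}
The factor $e^{T\norm{\dive b}_{L^\infty}}$ cannot simply be deleted from \eqref{eq:hbound}, even on a fixed smooth manifold. Let $M$ be the unit tangent bundle of a closed hyperbolic surface, with the Sasaki metric, and let $W$ generate the geodesic flow $\phi_\sigma$. Then $\dive W=0$, and $\norm{\di\phi_\sigma}\ge e^\sigma$ at every point. Fix $\eta\in C_c^\infty(\setR^3;[0,1])$ with $\eta=1$ on $B_1(0)$. On $X=M\times\setR^3$ consider, for $0<\eps<1$,
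\[
b(m,z):=\big(\eps^{-1/2}\eta(z/\eps)W(m),\,-\eta(z)z\big)\,.
\]
These fields are supported in a fixed ball, and $\norm{\nabla b}_{L^2}+\norm{\dive b}_{L^\infty}$ is bounded independently of $\eps$. For $\abs z<1$ and $T:=2\log(1/\eps)$ we have
\[
\XX_T(m,z)=\big(\phi_{\sigma(z)}(m),e^{-T}z\big)\,,\qquad\sigma(z)=\eps^{-1/2}\int_0^T\eta(e^{-r}z/\eps)\di r\ge\frac T2\,\eps^{-1/2}\,.
\]
So \eqref{eq:auto} forces $h\ge\eps^{-1/2}/2$ a.e.\ on $M\times B_1(0)$, and $\norm h_{L^2}\to\infty$ as $\eps\downarrow0$. Replacing $b$ with $Tb$ gives a counterexample on the fixed time interval $[0,1]$.
\end{remark}

\end{document}
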